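# ADHM data and the least rank of a vector bundle with small second Chern class on $\mathbb P^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\delta$ be the amount by which the second Chern class of a vector bundle on $\mathbb P^n$ exceeds that of the sum of line bundles with the same generic splitting type. We determine the least rank of a non-split bundle when $n\ge 13\delta^5$: it is $n-1$ for odd $n$ and $n$ for even $n$. No assumption is made on stability, splitting type or cohomology. In every dimension we prove that a non-split semistable bundle has rank at least $n+1-2\delta$.

## 1 Introduction

Vector bundles of small rank on complex projective space are scarce. We say that a bundle *splits* if it is a direct sum of line bundles. Non-split bundles of rank $n-1$ exist on $\mathbb P^n$ for every $n\ge3$ [Ta], and for $n\ge 6$ none of smaller rank is known. Hartshorne [H1] conjectured that there is none of rank two when $n\ge7$. More generally, one asks for the least rank of a non-split bundle (see [H2], [OSS]).

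The Babylonian tower theorem of Barth–Van de Ven [BV], Tyurin [Ty] and Sato [S] says that a fixed non-split bundle does not extend to arbitrarily large projective spaces. The effective forms for general rank in [Fle], [CT], [C] require the cohomology of a restriction of the bundle. We use a single integer instead. If $E$ restricts to $\bigoplus_{i=1}^r\mathcal O(a_i)$ on a general line, its *defect* is
$$\delta=\delta(E)=c_2(E)-\sum_{i<j}a_ia_j. \tag{1}$$
Elencwajg–Forster [EF] showed that $\delta\ge0$, with equality only for split bundles. Our main result answers the rank question for each bound on the defect, in all sufficiently large dimensions.

**Theorem A.** *Let $E$ be a vector bundle of rank $r\le n-1$ and defect $\delta$ on $\mathbb P^n$, where $n\ge13\delta^5$. Then $E$ is the cohomology of a monad of split bundles. If $r<2\lfloor n/2\rfloor$, then $E$ splits.*

The rank bound is optimal. The tangent bundle has rank $n$, a null correlation bundle ($n$ odd) has rank $n-1$, and both have defect $1$. Without any hypothesis on the defect, we have the following inequalities.

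**Theorem B.** *Let $E$ be a non-split vector bundle of rank $r$ and defect $\delta$ on $\mathbb P^n$. Then*

1. *$n+1\le 2r\delta$;*
2. *$n+1\le r+2\delta+\binom{\delta}{2}$;*
3. *$n+1\le r+2\delta$ if $E$ is slope semistable.*

Null correlation bundles give equality in items 2 and 3 for every odd $n\geq 3$. For semistable bundles the conclusion can be expressed through the discriminant $\Delta=2rc_2-(r-1)c_1^2$.

**Corollary C.** *A non-split slope semistable bundle of rank $r$ on $\mathbb P^n$ satisfies*
$$\Delta\ \ge\ \tfrac12\,r\,(n+1-r).$$

Improving on Flenner [Fle], Coandă–Trautmann [CT] proved that a non-split bundle satisfies $n-2\le\sum_{i>0}h^1(\mathrm{End}\,E|_{\mathbb P^2}(-i))$. If $E$ is trivial on a general line, the first two terms of this sum already add up to $4r\delta$. The criterion therefore gives nothing when $r\geq n/4$. In Theorem B.2 and B.3 the rank enters additively, with coefficient one.

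The closest result to Theorem A is due to Coandă [C, Theorem 7]. Let $E'$ be the restriction of $E$ to a $\mathbb P^4$, and let $\mu_i$ be the number of minimal generators of degree $i$ of $H^1_*(E')$. He proves that a bundle of rank at most $n-2$ splits if $n-4$ exceeds $\sum_{i>j}\mu_i\,h^2(E'(j))$ and the same sum for the dual. Like him, we finish by applying the theorem of Mohan Kumar–Peterson–Rao [KPR]. However, a bound on the defect does not put the bundles into a bounded family, even for fixed rank and up to twist. For example, the locally free extensions $0\to\mathcal O(k)\to E\to \mathcal I_p\to0$ on $\mathbb P^2$ have defect $1$ for all $k\ge0$.

In rank two there are special numerical criteria, due to Ran [R] and Holme–Schneider [HS], and we claim no improvement of those. Hartshorne's conjecture and the rank question for unrestricted defect are not settled here. We do not expect the exponent $5$ to be optimal.

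Our tool is Donaldson's description [D] of framed bundles on $\mathbb P^2$ by ADHM data. It was extended to instanton sheaves on $\mathbb P^n$ in [HJM], where the vector spaces of the datum are constant. For an arbitrary bundle, one of these spaces becomes a vector bundle $U$ of rank $\delta$ on $\mathbb P^{n-2}$. The proof of Theorem A has three parts.

1. If $U$ splits, then $E$ is the cohomology of a monad of split bundles (Lemma 3.3).
2. If the integers $a_i$ are widely spread, Euler class relations force $U$ to split (Proposition 5.2).
3. If all but a few of the $a_i$ are close together, then $\delta(U)\le6\delta^4$ (Lemma 6.2). Theorem B.1, applied to $U$, then shows that $U$ splits.

Section 2 fixes the notation and states the results we quote. Section 3 constructs $U$ and computes its Chern character. Section 4 proves Theorem B.1 by counting translations. Section 5 locates the Chern roots of $U$, and Section 6 completes the proofs. Two standard calculations are placed in the Appendix.

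## 2 Preliminary

We work over $\mathbb C$. The hyperplane class is $h$, and Chern classes on a projective space are identified with numbers. If the rank of $E$ is at most the dimension, its *Chern roots* are the complex numbers $b_1,\dots,b_r$ with $c(E)=\prod(1+b_ih)$. A *monad* is a three-term complex of vector bundles whose first map is injective, and whose second map is surjective, on every fibre.

### 2.1 The defect

Formula (1) can be rewritten as
$$2\delta(E)=\sum_i a_i^2-2\,\mathrm{ch}_2(E). \tag{2}$$
The defect is unchanged by twisting and by dualizing.

**Fact 2.1** ([EF]; see also [BR]). *For $n\ge2$ we have $\delta(E)\ge0$, with equality if and only if $E$ splits.*

**Fact 2.2** ([KPR]). *Let $n\ge4$. A bundle on $\mathbb P^n$ of rank less than $2\lfloor n/2\rfloor$ splits if $H^i(E(k))=0$ for all $k$ and all $1<i<n-1$.*

The vanishing in Fact 2.2 holds for the cohomology of any monad of split bundles. The next lemma is proved in Section 7.2.

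**Lemma 2.3.** *If $E$ is slope semistable, then $\Delta(E)\ge r\,\delta(E)$.*

A non-split bundle has $r\ge2$ and $\delta\ge1$, so Theorem B is trivial for $n\le3$. **From now on $n\ge4$ and $\delta\ge1$.**

### 2.2 ADHM data

Let $V$ be a vector space of dimension $\delta$. Let $\mathsf A$ be the affine space of quadruples
$$B_1,B_2\in\mathrm{End}\,V,\qquad I:\mathbb C^r\to V,\qquad J:V\to\mathbb C^r.$$
A subspace of $V$ is *invariant* if $B_1$ and $B_2$ preserve it.

**Definition 2.4.** A quadruple is *regular* if it satisfies the following two conditions.

- **(S)** No proper invariant subspace contains the image of $I$.
- **(C)** No nonzero invariant subspace lies in the kernel of $J$.

It is an *ADHM datum* if $[B_1,B_2]=IJ$.

Condition (C) is condition (S) for $(V^*,B_1^t,B_2^t,J^t)$. The invariant subspace generated by a set of vectors is spanned by their images under the words of length at most $\delta-1$ in $B_1,B_2$.

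**Fact 2.5** ([D], [N, Chapters 2–3], [Lu]). *Regular quadruples have closed $GL(V)$-orbits and trivial stabilizers. They form a principal bundle over an open subset of the affine quotient $\mathsf A/\!/GL(V)$. The regular ADHM data give a closed subvariety $\mathcal M$ of this open subset, smooth of dimension $2r\delta$.*

## 3 A bundle on the space of planes through a line

Let $E$ have rank $r$ and defect $\delta$, and put $m=n-2$. Choose coordinates $z_1,z_2,y_0,\dots,y_m$ such that $E$ has its generic splitting type on the line $\ell=\{y=0\}$. The complementary subspace $\Lambda=\{z=0\}\cong\mathbb P^m$ parametrizes the planes through $\ell$. Put
$$W=\bigoplus_{i=1}^r\mathcal O_\Lambda(a_i).$$
We use the same letter for a bundle on $\Lambda$ and its pullback by the projection $\mathbb P^n\setminus\ell\to\Lambda$.

**Proposition 3.1.** *There are a vector bundle $U$ of rank $\delta$ on $\Lambda$ and morphisms*
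$$B_1,B_2:U(-1)\to U,\qquad I:W(-1)\to U,\qquad J:U(-1)\to W$$
*which form a regular ADHM datum at every point. Over $\mathbb P^n\setminus\ell$, the bundle $E$ is the cohomology of the monad*
$$U(-1)\xrightarrow{\ \alpha\ }U\oplus U\oplus W\xrightarrow{\ \beta\ }U(1),\qquad
\alpha=\begin{pmatrix}z_1-B_1\\ z_2-B_2\\ J\end{pmatrix},\quad
\beta=\begin{pmatrix}z_2-B_2,& B_1-z_1,& I\end{pmatrix}. \tag{3}$$
*Moreover, in $\mathbb Q[h]/(h^{n+1})$,*
$$\mathrm{ch}(E)=\sum_i e^{a_ih}-(e^h-2+e^{-h})\,\mathrm{ch}(U). \tag{4}$$

The product in (4) is well defined because its first factor is divisible by $h^2$. The statement is compatible with twisting $E$, $U$ and $W$ simultaneously. In the proof, which occupies Sections 3.1–3.3, we may therefore assume that all $a_i\ge0$.

### 3.1 Elementary transformations

Let $\sigma:X\to\mathbb P^n$ be the blow-up of $\ell$, and let $\pi:X\to\Lambda$ be the resulting $\mathbb P^2$-bundle. The exceptional divisor is $D=\ell\times\Lambda$. We have $\mathcal O(D)=\sigma^*\mathcal O(1)\otimes\pi^*\mathcal O(-1)$, so $\mathcal O_D(D)=\mathcal O(1,-1)$.

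Suppose that a bundle $E'$ on $X$ satisfies
$$E'|_D\cong\bigoplus_j\mathcal O(p_j,\,a_j-p_j),\qquad p_j\ge0. \tag{5}$$
This holds for $\sigma^*E$, with $p_j=a_j$. If some $p_j$ is positive, choose $i$ with $p_i$ maximal, and let $E''$ be the kernel of $E'\to\mathcal O_D(p_i,a_i-p_i)$. It is locally free, and there is an exact sequence
$$0\to\mathcal O(p_i-1,\,a_i-p_i+1)\to E''|_D\to\bigoplus_{j\ne i}\mathcal O(p_j,\,a_j-p_j)\to0.$$
The sequence splits by the Künneth formula. Indeed $p_i-1-p_j\ge-1$, and line bundles on $\Lambda$ have no $H^1$. Thus $E''$ satisfies (5) with $p_i$ lowered by one.

After finitely many steps we obtain a bundle $\widetilde E$, equal to $\sigma^*E$ away from $D$, with $\widetilde E|_D\cong\pi^*W|_D$. The same steps lead from $\bigoplus\sigma^*\mathcal O(a_i)$ to $\pi^*W$, with the same quotients on $D$. Hence
$$[\widetilde E]-[\pi^*W]=\sigma^*\Big([E]-\sum_i[\mathcal O(a_i)]\Big)\quad\text{in }K(X). \tag{6}$$
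By (2) and (6), the restriction $F$ of $\widetilde E$ to any fibre of $\pi$ has $c_1=0$ and $c_2=\delta$. It is trivial on the line cut out by $D$.

### 3.2 The monad

Triviality on a line gives $H^0(F(-k))=0$ for $k\ge1$. The same statement for $F^*$ gives $H^2(F(-k))=0$ for $k\le2$. The bundle $\Omega^1_{\mathbb P^2}$ is a subbundle of $\mathcal O(-1)^3$ and a quotient of $\mathcal O(-2)^3$. So $F(-1)$, $F\otimes\Omega^1$ and $F(-2)$ have cohomology only in degree one. By Riemann–Roch, $h^1(F(-1))=h^1(F(-2))=\delta$.

By base change, the sheaves
$$\mathcal A=R^1\pi_*\widetilde E(-2D),\qquad \mathcal B=R^1\pi_*(\widetilde E\otimes\Omega^1_\pi),\qquad U(1):=R^1\pi_*\widetilde E(-D)$$
are locally free, and $\mathcal A$ and $U$ have rank $\delta$. The relative Beilinson spectral sequence of $\widetilde E(-D)$ has a single nonzero row (see [OSS, Chapter II]). It presents $\widetilde E$ as the cohomology of a monad
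$$\pi^*\mathcal A(-D)\to\pi^*\mathcal B\to\pi^*(U(1))(D). \tag{7}$$
In Section 7.1 we bring (7) into the form (3) away from $D$. The equation $\beta\alpha=0$ then reads $[B_1,B_2]=IJ$.

Suppose that a proper invariant subspace of a fibre of $U$ contains the image of $I$. Then $B_1$ and $B_2$ commute on the quotient, so they have a common eigen-covector there. This covector annihilates the image of $\beta$ when $z_1,z_2$ are the eigenvalues, which is impossible. This proves (S). The dual argument with $\alpha$ proves (C).

### 3.3 Riemann–Roch formula

The class $[E]-\sum[\mathcal O(a_i)]$ has rank zero and first Chern class zero. It therefore equals $\iota_*\kappa$ for some $\kappa\in K(\Lambda)$, where $\iota:\Lambda\to\mathbb P^n$ is the inclusion. The preimage of $\Lambda$ in $X$ is a section of $\pi$ disjoint from $D$. Multiplying (6) by $\mathcal O(-D)$ and applying $R\pi_*$, we get $\kappa=-[U(1)]$. Since $\mathrm{ch}(\iota_*\kappa)=(1-e^{-h})^2\mathrm{ch}(\kappa)$, formula (4) follows. This completes the proof of Proposition 3.1. $\square$

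The next argument is in the spirit of Fløystad's use of Chern classes for linear monads [Flo].

**Lemma 3.2.** *If $n\ge r+2\delta$, the Chern roots of $E$ are integers. In particular $\Delta(E)\le0$.*

*Proof.* Let $b_1,\dots,b_r$ and $u_1,\dots,u_\delta$ be the Chern roots of $E$ and $U$. By (4), the two multisets
$$\{b_i\}\cup\{u_j+1\}\cup\{u_j-1\}\qquad\text{and}\qquad\{a_i\}\cup\{u_j\}\cup\{u_j\}$$
have the same power sums in degrees $1,\dots,n$. Each has $r+2\delta\le n$ elements, so they are equal. Counting the non-integers on both sides shows that every $b_i$ is an integer. Finally, $\Delta=(\sum b_i)^2-r\sum b_i^2\le0$. $\square$

### 3.4 The case where $U$ splits

**Lemma 3.3.** *If $U$ splits, then $E$ is the cohomology of a monad of split bundles on $\mathbb P^n$. If in addition $n>r+\delta$, then $E$ splits.*

*Proof.* The maps in (3) are now matrices of forms, so they define a complex on all of $\mathbb P^n$. At $y=0$ only the constant entries of $B_i$ survive. They send the summands of $U$ of degree $v$ to those of degree $v-1$, so $B_i|_{y=0}$ is nilpotent. At each point of $\ell$, one of the matrices $z_i-B_i$ is therefore invertible. Thus the complex is a monad on $\mathbb P^n$. Its cohomology agrees with $E$ away from a line, and hence everywhere.

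Regard $\alpha^t$ and $\beta$ as $\delta\times(2\delta+r)$ matrices on $\mathbb C^{n+1}$. The locus where either drops rank is empty or has codimension at most $r+\delta+1$. It is contained in the origin, so it is empty when $n>r+\delta$. In that case the cohomology of the complex of graded free modules is projective, hence free. $\square$

## 4 Translations and the dimension of the moduli space

The tangent space of $\mathcal M$ at a framed bundle $F$ is $H^1(\mathbb P^2,\mathrm{End}\,F(-1))$. For Hermitian Yang–Mills bundles on $\mathbb P^2$, Wang [W, Section 4] embeds the translations of $\mathbb C^3$ in this group as Atiyah classes, and compares their number with the dimension given by Riemann–Roch. We make the corresponding comparison for the translations of $\mathbb C^{n+1}$, using a morphism to $\mathcal M$ in place of its derivative.

**Proposition 4.1.** *If $E$ does not split, then $n+1\le2r\delta$.*

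*Proof.* Pull the data of Proposition 3.1 back to $\{y\ne0\}\subset\mathbb C^{n+1}$, where $\mathcal O(1)$ is trivialized. We obtain a morphism to $\mathcal M$,
$$f(z,y)=[B_1(y)-z_1,\ B_2(y)-z_2,\ I(y),\ J(y)].$$
The closure $\overline{\mathcal M}$ in $\mathsf A/\!/GL(V)$ is affine, and $\{y=0\}$ has codimension at least two. So $f$ extends to a morphism $\mathbb C^{n+1}\to\overline{\mathcal M}$.

On $\mathcal M$ there is a tautological monad with maps $(-B_1,-B_2,J)^t$ and $(-B_2,B_1,I)$. By (3), its cohomology pulls back to $E$ over $\{y\neq0\}$. If $f(0)\in\mathcal M$, the pullback of $E$ to $\mathbb C^{n+1}\setminus0$ therefore extends to a vector bundle near the origin. The reflexive graded module $\bigoplus_kH^0(E(k))$ is then free, contrary to the hypothesis.

Hence $f(0)\notin\mathcal M$, and the fibre of $f$ through $0$ lies in $\{y=0\}$. The trace of $B_i(y)$ is a linear form in $y$. So the invariant function $\operatorname{tr}B_i$ pulls back to $-\delta z_i$ on $\{y=0\}$, and the fibre is the single point $0$. It follows that $n+1\le\dim\overline{\mathcal M}=2r\delta$. $\square$

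## 5 The Chern roots of $U$

This section uses only condition (S). It therefore also applies to $(U^*,W^*,B_1^t,B_2^t,J^t)$, which we call the *dual data*. Put
$$K=2\delta-2+\binom\delta2.$$

**Definition 5.1.** A *monomial* of length $k$ is the restriction of a composite $B_{i_1}\cdots B_{i_k}I$ to one summand of its source. It is a morphism $\mathcal O(a_i-1-k)\to U$, and $a_i-1-k$ is its *weight*.

For $v\in\mathbb Z$, let $N_v$ be the subspace of the generic fibre of $U$ spanned by the monomials of weight greater than $v$. Its codimension $q_v$ is nondecreasing in $v$. It equals $\delta$ for large $v$, and by (S) it is zero for very negative $v$. Define integers $v_1\le\dots\le v_\delta$ by $\#\{j:v_j\le v\}=q_v$. Choosing monomial bases of the quotients $N_{v-1}/N_v$ gives a generic isomorphism
$$\bigoplus_{j=1}^\delta\mathcal O(v_j)\longrightarrow U. \tag{8}$$

**Proposition 5.2.** *Let $t$ be an integer, and put $\rho=\#\{i:a_i\le t+\delta\}$. Suppose that $m\ge\rho+K$. Then the Chern roots $u_1,\dots,u_\delta$ of $U$ can be numbered so that*
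$$u_j\in\mathbb Z\ \text{ and }\ u_j\le v_j\qquad\text{whenever } v_j\le t.$$

*Proof.* **Step 1: relations on a modification of $\Lambda$.** Refine the subspaces $N_v$ to a full flag. This is a rational section of the flag bundle of $U$. Let $Y$ be the closure of its image. It is an integral variety birational to $\Lambda$, so $h^m\ne0$ in $H^*(Y,\mathbb C)$.

The flag gives quotient bundles $Q_v$ of $U|_Y$, of rank $q_v$. It also gives classes $\xi_1,\dots,\xi_\delta\in H^2(Y,\mathbb C)$ with
$$c(Q_v)=\prod_{j\le q_v}(1+\xi_j),\qquad e_k(\xi)=c_k(U)h^k,$$
where $e_k$ is the $k$-th elementary symmetric function. The maps $B_i$ induce maps $Q_{v+1}(-1)\to Q_v$, and $I$ induces zero from $\mathcal O(a_i-1)$ to $Q_v$ when $a_i-1>v$. Both statements hold at the generic point by definition, hence on all of $Y$.

Define polynomials in the variables $x,h,\xi$ by
$$P_v(x)=\prod_{j\le q_v}(x-\xi_j),\qquad G_v(x)=\frac{P_{v+1}(x+h)-P_{v+1}(x)}{h},$$
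$$R_v(x)=G_v(x)^2\prod_{i:\ a_i-1\le v}\big(x-(a_i-1)h\big).$$
We claim that
$$R_v(\xi_j)=0\quad\text{in }H^*(Y,\mathbb C)\qquad\text{for } j\le q_v. \tag{9}$$

Pass to the projective bundle of rank one quotients $Q_v\to L$. Put $x=c_1(L)$, and let $\mathcal K$ be the kernel of $Q_{v+1}\to Q_v\to L$. Consider
$$(B_1,B_2,I):\ \mathcal K(-1)^{\oplus2}\oplus\bigoplus_{a_i-1\le v}\mathcal O(a_i-1)\longrightarrow L.$$
If this map vanished at a point, the kernel of $U\to L$ at that point would be an invariant hyperplane containing the image of $I$. By (S) it vanishes nowhere, so the bundle of which it is a section has Euler class zero.

The monic polynomial whose roots are the formal Chern roots of $\mathcal K$ is $\big(P_{v+1}(T)-P_{v+1}(x)\big)/(T-x)$. Its value at $T=x+h$ is the Euler class of $\mathcal K^*(1)\otimes L$, and this value is $G_v(x)$. Therefore $R_v(x)=0$ in the cohomology ring $H^*(Y,\mathbb C)[x]/(P_v(x))$ of the projective bundle. Substituting $x=\xi_j$ gives (9).

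**Step 2: a numerical solution.** We keep only the relations (9) with $v\le t+\delta-1$. They are homogeneous of degree at most $2\delta-2+\rho$. The graded ring
$$\mathcal R=\mathbb C[h,\xi]\big/\big(e_k(\xi)-c_k(U)h^k:\ 1\le k\le\delta\big)$$
maps to $H^*(Y,\mathbb C)$. It is free over $\mathbb C[h]$, with a basis of products of the $\xi_j$ of degree at most $\binom\delta2$.

Suppose that our relations generate the unit ideal of $\mathcal R/(h-1)$. Then $1=\sum g_{v,j}R_v(\xi_j)$ there, with $\deg g_{v,j}\le\binom\delta2$. Homogenize this identity in degree $\rho+K$. A homogeneous element of $\mathcal R$ that vanishes modulo $h-1$ is zero. So $h^{\rho+K}$ lies in the ideal of $\mathcal R$ generated by the relations, and it vanishes on $Y$. This contradicts $\rho+K\le m$.

By the Nullstellensatz, the relations have a solution $h=1$, $\xi=(u_1,\dots,u_\delta)$ with $e_k(u)=c_k(U)$. This is a numbering of the Chern roots.

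**Step 3: following a chain of roots.** For $j\le q_v$ we have $G_v(u_j)=\prod_{j'\le q_{v+1}}(u_j+1-u_{j'})$. Thus, for $v\le t+\delta-1$ and $j\le q_v$, at least one of the following holds:

- $u_j+1=u_{j'}$ for some $j'\le q_{v+1}$;
- $u_j=a_i-1\le v$ for some $i$.

Fix $j$ with $v_j\le t$. Start at $v=v_j$, and pass from $(j,v)$ to $(j',v+1)$ whenever the second alternative fails. There are only $\delta$ roots, so the second alternative holds after $k$ steps for some $k\le\delta-1$. Then $u_j+k$ is an integer not exceeding $v_j+k$. $\square$

## 6 A surface in $\Lambda$ and proof of Theorems A, B and Corollary C

Let $s_1\le\dots\le s_\delta$ be the generic splitting type of $U$. Suppose that $\bigoplus_{j=1}^\delta\mathcal O(k_j)\to U$ is a generic isomorphism, with $k_1\le\dots\le k_\delta$. Restriction to a general line shows that
$$k_j\le s_j\quad\text{for all } j. \tag{10}$$

### 6.1 Concentrated splitting types

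In this subsection we assume that
$$\delta\ge2,\qquad m+1\ge12\delta^4,\qquad\#\{i:a_i<-\delta\}\le K,\qquad\#\{i:a_i>\delta\}\le K. \tag{11}$$

**Lemma 6.1.** *Under (11), there are a smooth projective surface $S$, a generically finite morphism from $S$ onto a surface in $\Lambda$, and a decomposition $U|_S=M\oplus\bigoplus_\nu\mathcal O_S(k_\nu)$ such that*

- *$M(2\delta)$ and $M^*(2\delta)$ are globally generated;*
- *$\sum_js_j^2\le\sum_\nu k_\nu^2+4\delta^3$.*

*Proof.* For $p\in\Lambda$, let $F_p\subset U_p$ be the invariant subspace generated by the images under $I$ of the summands with $a_i\ge-\delta$. It is spanned by the corresponding monomials of length at most $\delta-1$. These have weight at least $-2\delta$. Define $F'_p\subset U_p^*$ in the same way from the dual data.

**Step 1: making the ranks constant.** The sets $Z_k=\{p:\dim F_p+\dim F'_p\le k\}$ are closed, with $Z_{-1}=\varnothing$ and $Z_{2\delta}=\Lambda$. With the convention $\dim\varnothing=-1$, some $k$ satisfies
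$$\dim Z_k-\dim Z_{k-1}\ge\frac{m+1}{2\delta+1}.$$
Intersect $Z_k$ with a linear space of codimension $\dim Z_{k-1}+1$ that misses $Z_{k-1}$. We obtain a closed integral subvariety $Z$ of dimension at least $\frac{m+1}{2\delta+1}-1$ on which the sum of the two ranks is constant. Both ranks are lower semicontinuous, so both are constant. Thus $F$ and $F'$ are subbundles over $Z$.

Put $N=2\delta^2+K\delta$. For $\delta\ge2$,
$$(2\delta+1)(2N+3)=(2\delta+1)(\delta^3+7\delta^2-4\delta+3)\le12\delta^4.$$
Hence $\dim Z\ge2N+2$.

**Step 2: splitting the quotients.** Let $Q=U|_Z/F$, of rank $q$. The maps $B_i$ act on $Q$, and $Q$ is generated under them by the at most $K$ summands with $a_i<-\delta$.

Consider the irreducible variety of pairs consisting of a nonzero vector $y$ over a point of $Z$ and a basis of the fibre of $Q$ at that point. The matrices of $B_1,B_2$ and of the generators map it to an affine space of dimension at most $2q^2+Kq\le N$. Let $d(Z)$ be the dimension of the closure of the image.

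Choose $q$ monomials that form a basis of $Q$ at some point. Their determinant is a nonzero section of a line bundle on $Z$. If it has a zero, replace $Z$ by an irreducible component of the zero set. This lowers $\dim Z$ by one. It also strictly lowers $d(Z)$, because the determinant is a polynomial in the matrix entries.

After at most $N$ replacements, some $q$ monomials form a basis of $Q$ at every point. Monomials map to $U$, so they split the quotient map. Thus $U|_Z$ is the direct sum of $F$ and $q$ line bundles $\mathcal O_Z(k)$.

At one point of $Z$, complete these $q$ monomials to a basis of $U$ by monomials of weight at least $-2\delta$. This gives a generic isomorphism over $\Lambda$. Let $k_1\le\dots\le k_\delta$ be its weights. If $s_j<-2\delta$, then $k_j\le s_j$ by (10), so $k_j$ belongs to one of the original $q$ monomials. Consequently $U|_Z$ has a direct summand
$$\bigoplus_{j:\ s_j<-2\delta}\mathcal O_Z(k_j),\qquad k_j\le s_j. \tag{12}$$

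These properties persist on subvarieties. Repeat the procedure for the dual data, losing at most $N$ further dimensions. Then $U^*|_Z$ is the sum of $F'$ and line bundles $\mathcal O_Z(k)$, and $U|_Z$ has a direct summand
$$\bigoplus_{j:\ s_j>2\delta}\mathcal O_Z(k'_j),\qquad k'_j\ge s_j. \tag{13}$$

**Step 3: comparing the decompositions.** We still have $\dim Z\ge2$. Let $S$ be a resolution of an integral surface in $Z$. Write $U|_S=M\oplus\bigoplus\mathcal O_S(k_\nu)$, where $M$ has no direct summand of the form $\mathcal O_S(k)$.

By the Krull–Schmidt theorem [A], $M$ is a direct summand of $F|_S$, and $M^*$ is a direct summand of $F'|_S$. This gives the first assertion. The line bundles $\mathcal O_S(k)$ are pairwise non-isomorphic, so the integers in (12) and (13) occur, with their multiplicities, among the $k_\nu$. Every remaining $s_j$ satisfies $s_j^2\le4\delta^2$. This gives the second assertion. $\square$

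**Lemma 6.2.** *Under (11), $\delta(U)\le6\delta^4$.*

*Proof.* Work on $S$. Put $d=h^2>0$, and let $e\le\delta$ be the rank of $M$. A globally generated bundle on a surface satisfies $c_2\le c_1^2$, and hence $2\,\mathrm{ch}_2\ge-c_1^2$. The first Chern classes $\gamma_+$ and $\gamma_-$ of $M(2\delta)$ and $M^*(2\delta)$ are nef, with sum $4e\delta h$. Adding the two inequalities gives
$$4\,\mathrm{ch}_2(M)+8e\delta^2d\ \ge\ -\gamma_+^2-\gamma_-^2\ \ge\ -16e^2\delta^2d.$$
Therefore
$$2\,\mathrm{ch}_2(U)=\sum_\nu k_\nu^2+\frac{2\,\mathrm{ch}_2(M)}{d}\ \ge\ \sum_\nu k_\nu^2-8\delta^4-4\delta^3.$$
By (2) and Lemma 6.1, $2\delta(U)\le8\delta^4+8\delta^3\le12\delta^4$. $\square$

### 6.2 Proof of Theorems A, B and Corollary C

**Proof of Theorem A.** The case $\delta=0$ is Fact 2.1. By Lemma 3.3 and Fact 2.2, it suffices to show that $U$ splits. This is clear for $\delta=1$. So let $\delta\ge2$, and suppose that $U$ does not split. We have
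$$r\le m+1,\qquad m+1\ge13\delta^5-1>12\delta^5.$$

*Case 1: there is an integer $t$ such that more than $K$ of the $a_i$ are greater than $t+\delta$, and more than $K$ of them are at most $t-\delta$.*

Then $\#\{i:a_i\le t+\delta\}\le r-K-1\le m-K$, so Proposition 5.2 applies at $t$. By (8) and (10), $v_j\le s_j$. Thus the indices $j$ with $s_j\le t$ can be matched injectively with Chern roots, counted with multiplicity, so that $u_j$ is an integer and $u_j\le s_j$.

Similarly $\#\{i:-a_i\le-t-1+\delta\}\le m-K$, so Proposition 5.2 applies to the dual data at $-t-1$. It matches the indices $j$ with $s_j\ge t+1$ injectively with integer Chern roots $u_j\ge s_j$.

The roots of the first kind are at most $t$, and those of the second kind are at least $t+1$. Together they are therefore all $\delta$ roots, and $|u_j-t|\ge|s_j-t|$ for each $j$. Since $\sum u_j=\sum s_j$, formula (2) gives
$$2\delta(U)=\sum_j(s_j-t)^2-\sum_j(u_j-t)^2\le0.$$
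This contradicts Fact 2.1.

*Case 2: there is no such $t$.*

If $r\le K$, take $t=0$. Otherwise, let $t$ be the least integer such that more than $K$ of the $a_i$ are at most $t-\delta$. In both situations at most $K$ of the $a_i$ are less than $t-\delta$, and at most $K$ are greater than $t+\delta$.

After twisting $E$, $U$ and $W$ by $\mathcal O(-t)$, condition (11) holds. Apply Proposition 4.1 to the non-split bundle $U$ of rank $\delta$ on $\mathbb P^m$. With Lemma 6.2 it yields
$$m+1\le2\delta\cdot\delta(U)\le12\delta^5,$$
a contradiction. $\square$

**Proof of Theorem B.** Item 1 is Proposition 4.1.

For item 2, suppose that $n\ge r+2\delta+\binom\delta2$, that is, $m\ge r+K$. Proposition 5.2 with $t$ large gives $c_1(U)\le\sum v_j$. The determinant of (8) is a nonzero form of degree $c_1(U)-\sum v_j$, so it is constant and $U$ splits. Since $n>r+\delta$, Lemma 3.3 shows that $E$ splits, a contradiction.

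For item 3, suppose that $n\ge r+2\delta$. Lemma 3.2 gives $\Delta\le0$, whereas Lemma 2.3 gives $\Delta\ge r\delta>0$. $\square$

**Proof of Corollary C.** By Lemma 2.3 and Theorem B.3, $\Delta\ge r\delta\ge\frac12r(n+1-r)$. $\square$

## 7 Appendix

### 7.1 The normal form of the monad

This is the calculation of [D] and [N, Section 2.1], carried out over $\Lambda$. Let $z_0$ be the canonical section of $\mathcal O(D)$. We have
$$\pi_*\mathcal O(D)=\mathcal Oz_0\oplus\mathcal O(-1)z_1\oplus\mathcal O(-1)z_2.$$
Write the maps of (7) as $\sum_{i=0}^2\alpha_iz_i$ and $\sum_{i=0}^2\beta_iz_i$. For $i=1,2$ the coefficients are maps $\alpha_i:\mathcal A(1)\to\mathcal B$ and $\beta_i:\mathcal B\to U$. That (7) is a complex means
$$\beta_i\alpha_j+\beta_j\alpha_i=0\qquad(0\le i,j\le2). \tag{14}$$

Fix a point of $\Lambda$ and restrict the monad to the line $z_0=0$ over it. This gives $H^0(F|_\ell)=\ker\beta_1\cap\ker\beta_2$. Suppose that $\beta_2\alpha_1(a)=0$. By (14), $\alpha_1(a)$ and $\alpha_2(a)$ are then sections of $F|_\ell$. They satisfy $z_1\alpha_1(a)+z_2\alpha_2(a)=0$ in $H^0(F|_\ell(1))$. Since $F|_\ell$ is trivial, both sections vanish, and so $a=0$.

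Thus $\beta_2\alpha_1=-\beta_1\alpha_2$ is an isomorphism $\mathcal A(1)\to U$, which we use as an identification. It follows that
$$\mathcal B=\operatorname{im}\alpha_1\oplus\operatorname{im}\alpha_2\oplus(\ker\beta_1\cap\ker\beta_2)=U\oplus U\oplus W,$$
where the last summand is $\pi_*(\widetilde E|_D)=W$. In this decomposition $\beta_1=(0,-1,0)$ and $\beta_2=(1,0,0)$. Write $\alpha_0=(-B_1,-B_2,J)^t$. Then (14) forces $\beta_0=(-B_2,B_1,I)$ for some $I$. Away from $D$ we trivialize $\mathcal O(D)$ by $z_0$, and we obtain (3).

### 7.2 The defect of a semistable bundle

We use the relative Harder–Narasimhan filtration, in the way familiar from restriction theorems (see [La]).

*Proof of Lemma 2.3.* Blow up a general point of $\mathbb P^n$, obtaining a $\mathbb P^1$-bundle over $\mathbb P^{n-1}$. Let $H$ and $f$ be the pullbacks of the hyperplane classes of $\mathbb P^n$ and $\mathbb P^{n-1}$. Let $\lambda_1>\dots>\lambda_k$ be the distinct values of the $a_i$, with multiplicities $r_1,\dots,r_k$.

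The Harder–Narasimhan filtration on the generic fibre extends to a filtration of the pullback of $E$ with torsion-free quotients $G_i$. We have
$$c_1(G_i)=r_i\lambda_iH+m_if,\qquad\sum_i m_i=0.$$

Restrict to the ruled surface over a general line of $\mathbb P^{n-1}$. There $G_i'=G_i(-\lambda_iH)$ is torsion-free, and trivial on the generic fibre. So $G'_i(-H)$ has zero direct image, and its first higher direct image has finite length. Riemann–Roch gives $\mathrm{ch}_2(G_i')=\chi(G'_i(-H))\le0$. Hence $\mathrm{ch}_2(G_i)\le\lambda_im_i+\frac12r_i\lambda_i^2$, and by (2),
$$\delta\ge-\sum_i\lambda_im_i.$$

Put $\mu=c_1(E)/r$. The filtration induces subsheaves of $E$ on $\mathbb P^n$. By semistability, the partial sums of the numbers $r_i(\lambda_i-\mu)+m_i$ are at most zero, and their total is zero. Summation by parts against the decreasing sequence $\lambda_i-\mu$ gives
$$\sum_ir_i(\lambda_i-\mu)^2\le-\sum_i\lambda_im_i\le\delta.$$
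Therefore $\Delta=2r\delta-r\sum_ir_i(\lambda_i-\mu)^2\ge r\delta$. $\square$

## References

[A] M. F. Atiyah, *On the Krull–Schmidt theorem with application to sheaves*, Bull. Soc. Math. France 84 (1956).

[BV] W. Barth, A. Van de Ven, *A decomposability criterion for algebraic 2-bundles on projective spaces*, Invent. Math. 25 (1974).

[BR] C. Bertone, M. Roggero, *Splitting type, global sections and Chern classes for torsion free sheaves on $\mathbb P^N$*, arXiv:0804.2985.

[C] I. Coandă, *Infinitely stably extendable vector bundles on projective spaces*, Arch. Math. 94 (2010).

[CT] I. Coandă, G. Trautmann, *The splitting criterion of Kempf and the Babylonian tower theorem*, Comm. Algebra 34 (2006).

[D] S. K. Donaldson, *Instantons and geometric invariant theory*, Comm. Math. Phys. 93 (1984).

[EF] G. Elencwajg, O. Forster, *Bounding cohomology groups of vector bundles on $\mathbb P_n$*, Math. Ann. 246 (1980).

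[Fle] H. Flenner, *Babylonian tower theorems on the punctured spectrum*, Math. Ann. 271 (1985).

[Flo] G. Fløystad, *Monads on projective spaces*, Comm. Algebra 28 (2000).

[H1] R. Hartshorne, *Varieties of small codimension in projective space*, Bull. Amer. Math. Soc. 80 (1974).

[H2] R. Hartshorne, *Algebraic vector bundles on projective spaces: a problem list*, Topology 18 (1979).

[HJM] A. A. Henni, M. Jardim, R. V. Martins, *ADHM construction of perverse instanton sheaves*, Glasgow Math. J. 57 (2015).

[HS] A. Holme, M. Schneider, *A computer aided approach to codimension 2 subvarieties of $\mathbb P_n$, $n\ge6$*, J. Reine Angew. Math. 357 (1985).

[KPR] N. Mohan Kumar, C. Peterson, A. P. Rao, *Monads on projective spaces*, Manuscripta Math. 112 (2003).

[La] A. Langer, *Semistable sheaves in positive characteristic*, Ann. of Math. 159 (2004).

[Lu] D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973).

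[N] H. Nakajima, *Lectures on Hilbert Schemes of Points on Surfaces*, Amer. Math. Soc., 1999.

[OSS] C. Okonek, M. Schneider, H. Spindler, *Vector Bundles on Complex Projective Spaces*, Birkhäuser, 1980.

[R] Z. Ran, *On projective varieties of codimension 2*, Invent. Math. 73 (1983).

[S] E. Sato, *On the decomposability of infinitely extendable vector bundles on projective spaces and Grassmann varieties*, J. Math. Kyoto Univ. 17 (1977).

[Ta] H. Tango, *An example of indecomposable vector bundle of rank $n-1$ on $\mathbb P^n$*, J. Math. Kyoto Univ. 16 (1976).

[Ty] A. N. Tyurin, *Finite-dimensional vector bundles over infinite varieties*, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976).

[W] Y. Wang, *Atiyah classes and the essential obstructions in deforming a singular $G_2$-instanton*, arXiv preprint, 2020.
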